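\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bog}{\mathcal{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\norm}[2][]{\|#2\|_{#1}}
\newcommand{\inner}[3][]{\langle #2,#3\rangle_{#1}}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\cof}{cof}
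\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\title[Fluid-structure interaction beyond contact]{Visco-elastic bulk solids in incompressible fluids: weak solutions beyond contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct weak solutions on the whole time axis $[0,\infty)$ for a nonlinear visco-elastic bulk solid coupled to the incompressible Navier-Stokes equations, in any dimension $n\geq2$. The solid may collide with the container and with itself. For a class of second-gradient energies the usual weak formulation holds unchanged through all collisions. For the remaining ones a stress measure may appear, which is carried by the self-contact set alone and can be made arbitrarily small.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{BKS}, Bene\v{s}ov\'a, Kampschulte and Schwarzacher developed an existence theory for a bulk solid with \emph{large deformations} and a \emph{non-convex stored energy} that interacts with a viscous incompressible fluid. Their weak solutions live until the solid first touches itself or the container. At that moment the fluid domain may form cusps or split into pieces, and the construction stops. The aim of the present paper is to remove this restriction on the time of existence.

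Existence beyond contact is known in several neighbouring situations. For rigid bodies in an incompressible fluid we refer to \cite{SST,Fei}, and for a beam bounding a planar fluid to \cite{CGH}. For beams there are also global strong solutions without contact \cite{GH,Liu}. Collisions of visco-elastic bulk solids \emph{without a fluid} are treated in \cite{CGK}, where adding a fluid is listed as a direction for future research. The closest result is due to Kampschulte, Muha and Trifunovi\'c \cite{KMT}. They consider a \emph{compressible} fluid in three dimensions and a solid of class $C^{1,\alpha}$, and obtain global solutions with a defect measure at points of self-contact. They also suggest that the approximation of test functions in \cite{BKS} might extend to contact in the incompressible case, but do not pursue this. To our knowledge, all previous large-deformation results for bulk solids in \emph{incompressible} Navier-Stokes fluids, including the recent treatment of slip in \cite{CKS}, end at the first collision.

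Our proof has three parts.
\begin{enumerate}
\item[Sec.~\ref{sec:scheme}] \textbf{Minimizing movements with Lipschitz velocities.} In each time step we minimize a convex functional of one Eulerian velocity, which is Lipschitz in the container and has two derivatives in the solid only. The scheme preserves injectivity, runs for all times and needs no regularity of the fluid domain.
\item[Sec.~\ref{sec:comp}] \textbf{Compactness in the presence of contact.} The velocities converge strongly by an argument that does not involve the shape of the interface. The second gradient of the deformation converges strongly up to the boundary, away from the contact set. For this we extend test functions into the fluid along $n$ transversal directions.
\item[Sec.~\ref{sec:limit}] \textbf{The global problem.} Elastic energy might still concentrate where two parts of the solid meet. We identify the resulting stress, show that it is only a pressure under a structural condition on the energy, and make it small in general.
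\end{enumerate}

Several ingredients are borrowed. The global velocity field and its Korn inequality, the discrete flow map, the use of Minty's method and the recovery of the pressure come from \cite{BKS}. Eulerian test functions at contact appear in \cite{KMT}. A higher order viscosity acting on one velocity for both phases is used in \cite{Rou}. Restarting a solution to reduce a defect is a device from the theory of the Euler system \cite{FLY}.

\subsection{Setup}

Let $n\geq2$ and $q>n$. The container $\Omega\subset\R^n$ is a bounded Lipschitz domain. The reference configuration $Q$ is a finite union of bounded Lipschitz domains with disjoint closures; contact between two of these bodies counts as self-contact. A closed, possibly empty set $P\subset\partial Q$ is attached to the wall by a map $\gamma:P\to\partial\Omega$. The admissible deformations are
\[
\cE:=\{\eta\in W^{2,q}(Q;\R^n):\ \det\nabla\eta>0\text{ on }\Qb,\ \eta|_Q\text{ is injective},\ \eta(Q)\subset\Omega,\ \eta|_P=\gamma\}.
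\]
Injectivity on $Q$ is here equivalent to the Ciarlet-Ne\v{c}as condition. It permits contact along $\partial Q$. The fluid fills the open set $\Omega_\eta:=\Omega\setminus\eta(\Qb)$, and we write $\Omega(t):=\Omega_{\eta(t)}$. With positive constants $\rho_s,\rho_f,\nu$ the equations are
\begin{equation}\label{eq:strong}
\begin{aligned}
\rho_s\partial_t^2\eta+DE(\eta)+D_2R(\eta,\partial_t\eta)&=\rho_sf\circ\eta&&\text{in }Q,\\
\rho_f(\partial_tv+[\nabla v]v)-\nu\Delta v+\nabla p&=\rho_ff,\quad\diver v=0&&\text{in }\Omega(t).
\end{aligned}
\end{equation}
Velocities and tractions agree on the interface, and $v=0$ on $\partial\Omega$. Initially $\eta=\eta_0$, $\partial_t\eta=\eta_*$ and $v=v_0$.

The examples to keep in mind are
\begin{align}
R(\eta,b)&=\int_Q|\nabla b^T\nabla\eta+\nabla\eta^T\nabla b|^2\,dx,\label{eq:R}\\
E_1(\eta)&=\int_QW(\nabla\eta)+\tfrac1q|\nabla^2\eta|^q\,dx,\label{eq:E1}\\
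E_2(\eta)&=\int_QW(\nabla\eta)+\tfrac1q|(\nabla\eta)^{-1}\nabla^2\eta|^q\,dx,\label{eq:E2}
\end{align}
where $W(F)=\frac18\mathcal C(F^TF-I):(F^TF-I)+(\det F)^{-a}$, the tensor $\mathcal C$ is positive definite and $a>\frac{qn}{q-n}$. The pair $(E_1,R)$ is the model of \cite{BKS}. In $E_2$ the regularizing term is written with the strain gradient $(\nabla\eta)^{-1}\nabla^2\eta$, which is familiar from mechanics \cite{FS}.

We use a global velocity and a global density,
\[
u:=\begin{cases}v&\text{in }\Omega_\eta,\\ \partial_t\eta\circ\eta^{-1}&\text{in }\eta(Q),\end{cases}
\qquad
\rho_\eta:=\begin{cases}\rho_f&\text{in }\Omega_\eta,\\ (\rho_s/\det\nabla\eta)\circ\eta^{-1}&\text{in }\eta(Q).\end{cases}
\]
We put $\rho(t):=\rho_{\eta(t)}$ and denote by $u_0,\rho_0$ the fields formed from the initial data. The \emph{contact set} and the \emph{self-contact set} are
\begin{align*}
N_\eta&:=\{x\in\Qb:\ \eta(x)\in\partial\Omega\text{ or }\eta(x)=\eta(x')\text{ for some }x'\in\Qb\setminus\{x\}\},\\
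\Gamma_\eta&:=\eta(N_\eta)\cap\Omega.
\end{align*}
For a time-dependent deformation we set
\[
\cN:=\{(t,x):t\geq0,\ x\in N_{\eta(t)}\},\qquad\cS:=\{(t,\eta(t,x)):t\geq0,\ x\in Q\}.
\]

\subsection{Main result}

\begin{definition}[Global weak solution]\label{def:sol}
We call $(\eta,u,p,\Sigma)$ a global weak solution of \eqref{eq:strong} if the following holds for every $T<\infty$.

(i) We have
\begin{gather*}
\eta\in L^\infty(0,T;W^{2,q}(Q))\cap W^{1,2}(0,T;W^{1,2}(Q))\cap C([0,T];C^1(\Qb)),\\
\partial_t\eta\in C_w([0,T];L^2(Q)),\qquad u\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;W^{1,2}_0(\Omega)).
\end{gather*}
Further, $\eta(t)\in\cE$ for all $t$, $\eta(0)=\eta_0$ and $\partial_t\eta(0)=\eta_*$. For a.e.\ $t$ we have $u\circ\eta=\partial_t\eta$ in $Q$ and $\diver u=0$ in $\Omega(t)$.

(ii) The stress $\Sigma\in L^\infty_{w*}(0,T;\mathcal M(\Omega;\R^{n\times n}))$ is trace-free, and $\Sigma(t)$ is concentrated on $\Gamma_{\eta(t)}$ for a.e.\ $t$. The pressure $p$ is a continuous linear functional on $C_c^\infty([0,\infty)\times\Omega)$ that vanishes on functions supported in $\cS$. For all $\xi\in C_c^\infty([0,\infty)\times\Omega;\R^n)$ we have $\Lambda(\xi)=p(\diver\xi)$, where
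\begin{align*}
\Lambda(\xi):={}&\int_0^\infty-\inner[\Omega]{\rho u}{\partial_t\xi+[\nabla\xi]u}+\inner{DE(\eta)+D_2R(\eta,\partial_t\eta)}{\xi\circ\eta}\,dt\\
&+\int_0^\infty2\nu\inner[\Omega(t)]{\nabla^su}{\nabla^s\xi}-\inner[\Omega]{\rho f}{\xi}\,dt-\inner[\Omega]{\rho_0u_0}{\xi(0)}\\
&+\int_0^\infty\!\!\int_\Omega\nabla\xi:d\Sigma(t)\,dt.
\end{align*}

(iii) If $\psi\in C^1_c([0,\infty);W^{2,q}(Q;\R^n))$ vanishes on $\partial Q$ and $\supp\psi\cap\cN=\emptyset$, then
\[
\int_0^\infty-\rho_s\inner[Q]{\partial_t\eta}{\partial_t\psi}+\inner{DE(\eta)+D_2R(\eta,\partial_t\eta)}{\psi}-\rho_s\inner[Q]{f\circ\eta}{\psi}\,dt=\rho_s\inner[Q]{\eta_*}{\psi(0)}.
\]
\end{definition}

The part of the inertial term that comes from the solid equals $-\rho_s\inner[Q]{\partial_t\eta}{\partial_t(\xi\circ\eta)}$. So for $\Sigma=0$, conditions (i) and (ii) are the weak formulation of \cite[Definition 1.1]{BKS}, written with global fields. Condition (iii) is an addition. It lets the normal derivative of the test function vary independently of the fluid, and so expresses the natural boundary condition for the second gradient.

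We denote the total energy by $H(t):=E(\eta(t))+\frac12\int_\Omega\rho|u|^2\,dy$ and its initial value by $H_0$. The hypotheses of the theorem are listed in Subsection~\ref{sub:ass}.

\begin{theorem}[Existence for all times]\label{thm:main}
Assume (E1), (E2) and (R1)--(R3). Let $\eta_0\in\cE$, $\eta_*\in L^2(Q;\R^n)$, $v_0\in L^2(\Omega_{\eta_0};\R^n)$, let $f\in L^\infty((0,T)\times\Omega;\R^n)$ for every $T$, and let $\delta>0$. Then there is a global weak solution with the following properties.
\begin{enumerate}
\item[(a)] There is a function $\lambda\geq0$ such that for a.e.\ $t>0$
\begin{equation}\label{eq:energy}
H(t)+\lambda(t)+\int_0^t2R(\eta,\partial_t\eta)+2\nu\norm[\Omega(s)]{\nabla^su}^2\,ds\leq H_0+\int_0^t\inner[\Omega]{\rho f}{u}\,ds,
\end{equation}
and $|\Sigma(t)|(\Omega)\leq C_T\lambda(t)$ for a.e.\ $t<T$.
\item[(b)] $\int_0^\infty|\Sigma(t)|(\Omega)\,dt\leq\delta$.
\item[(c)] If (E3) holds as well, then $\Sigma=0$.
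\end{enumerate}
The pressure obeys the estimate \eqref{eq:press}.
\end{theorem}

This extends \cite[Theorem 1.2]{BKS} as follows (see Subsection~\ref{sub:ex} for the examples).
\begin{itemize}
\item Under (E3), and in particular for $E_2$, the solution exists for all times in the \emph{unchanged} weak formulation, whatever collisions occur. The same is true under the abstract hypotheses of \cite{BKS}; see Remark~\ref{rem:S6}.
\item For $E_1$ the solution exists for all times, and $\Sigma(t)=0$ at almost every time without self-contact. Collisions with the container never produce a defect.
\item The interface need not be of class $C^2$, the solid need not be clamped, and contact may be present initially.
\end{itemize}

\subsection{Restrictions on the energy and the dissipation}\label{sub:ass}

\begin{assumption}[Elastic energy]
If $\eta\in W^{2,q}(Q;\R^n)$ and $\det\nabla\eta>0$ on $\Qb$, then $E(\eta)=\int_Qe(x,\nabla\eta,\nabla^2\eta)\,dx$. Otherwise $E(\eta)=\infty$.
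\begin{enumerate}
\item[(E1)] The density $e(x,F,G)\geq0$ is measurable in $x$, of class $C^1$ in $(F,G)\in GL^+(n)\times\R^{n\times n\times n}$, and strictly convex in $G$. For $F$ in any compact subset of $GL^+(n)$ there are $c,C>0$ with
\[
c|G|^q-C\leq e,\qquad e+|\partial_Fe|\leq C(1+|G|^q),\qquad|\partial_Ge|\leq C(1+|G|^{q-1}).
\]
\item[(E2)] Each set $\cE_M:=\{\eta\in\cE:E(\eta)\leq M\}$ is bounded in $W^{2,q}(Q)$, and $\det\nabla\eta\geq c_M>0$ for all $\eta\in\cE_M$.
\end{enumerate}
\end{assumption}

By dominated convergence, $E$ is $C^1$ on the open set $\{E<\infty\}$, and $DE$ is bounded on each $\cE_M$. By convexity in $G$ and the compact embedding $W^{2,q}\subset C^1$, the functional $E$ is weakly lower semicontinuous along sequences in $\cE_M$.

Define the Kirchhoff stress $\K(x,F,G)\in\R^{n\times n}$ by
\[
\K:A=\tfrac{d}{ds}\big|_{s=0}\,e\big(x,(I+sA)F,(I+sA)G\big),
\]
where matrices act on the first index of $G$. The chain rule gives, for smooth $\xi$,
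\begin{equation}\label{eq:kirchhoff}
\inner{DE(\eta)}{\xi\circ\eta}=\int_Q\K:(\nabla\xi\circ\eta)+\partial_Ge\cdot(\nabla^2\xi\circ\eta)[\nabla\eta,\nabla\eta]\,dx.
\end{equation}
In general $\K$ grows like $|G|^q$. The optional condition in Theorem~\ref{thm:main}(c) asks that its trace-free part $\dev\K$ grow more slowly:
\begin{enumerate}
\item[(E3)] $|\dev\K(x,F,G)|=o(|G|^q)$ as $|G|\to\infty$, uniformly in $x\in Q$ and locally uniformly in $F\in GL^+(n)$.
\end{enumerate}

\begin{assumption}[Dissipation]
For each $M<\infty$ the following holds.
\begin{enumerate}
\item[(R1)] For $\eta\in\cE_M$, $R(\eta,\cdot)$ is a non-negative quadratic form on $W^{1,2}(Q;\R^n)$, and $R(\eta,b)\leq C_M\norm[W^{1,2}]{b}^2$.
\item[(R2)] If $\eta_k\in\cE_M$ and $\eta_k\weakto\eta$ in $W^{2,q}$, then $D_2R(\eta_k,b)\to D_2R(\eta,b)$ in $(W^{1,2})'$ for every $b$.
\item[(R3)] If $\eta\in\cE_M$ and $b|_P=0$, then $\norm[W^{1,2}]{b}^2\leq C_M(R(\eta,b)+\norm[Q]{b}^2)$.
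\end{enumerate}
\end{assumption}

\subsection{Limits of the result and outlook}

We do not know whether one can take $\Sigma=0$ for $E_1$ at times of self-contact. We also do not decide whether contact can develop from data without contact. The condition $u\in W^{1,2}_0(\Omega)$ imposes no-slip at contact as well, and contacts that are present initially persist in our construction. As in \cite{BKS}, the pressure is only a distribution, and it may charge the interface. Test functions vanish near $\partial\Omega$, so the reaction of the wall is not identified.

\subsection{Notation}

We write $\inner[A]{\cdot}{\cdot}$ and $\norm[A]{\cdot}$ for the inner product and the norm of $L^2(A)$. Brackets without a subscript are duality pairings on $Q$. The symmetric part of $\nabla u$ is $\nabla^su$. Fields that vanish on $\partial\Omega$ are extended by zero. We abbreviate $(b,b')_0:=\int_\Omega\rho_0\,b\cdot b'\,dy$ and write $\norm[0]{\cdot}$ for the associated norm. Constants may depend on the data and on the time horizon $T$, but never on the approximation parameter $\eps$.

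\section{Minimizing movements with Lipschitz velocities}\label{sec:scheme}

\subsection{Preliminary analysis}

\begin{lemma}[Convergence of configurations]\label{lem:geo}
\textup{(a)} For $\eta\in\cE$ the set $\eta(Q)$ is open and disjoint from the null set $\eta(\partial Q)$. In particular $N_\eta\subset\partial Q$.

\textup{(b)} Let $\eta_k\to\eta$ in $C([0,T];C^1(\Qb))$, with $\eta_k(t)\in\cE_M$ for all $k$ and $t$. Then $\eta(t)\in\cE_M$. The set $\cS$ is relatively open in $[0,T]\times\Omega$, and each of its compact subsets lies in $\{(t,\eta_k(t,x)):x\in Q\}$ for large $k$. If $t_k\to t$, then $\eta_k(t_k)^{-1}\to\eta(t)^{-1}$ pointwise in $\eta(t,Q)$, and
\[
\rho_{\eta_k(t_k)}\to\rho_{\eta(t)},\qquad\chi_{\Omega_{\eta_k(t_k)}}\to\chi_{\Omega_{\eta(t)}}\qquad\text{boundedly and a.e.\ in }\Omega.
\]
\end{lemma}

\begin{proof}
(a) The map $\eta$ is Lipschitz, and it is a local diffeomorphism in $Q$. Suppose $\eta(x)=\eta(x')$ with $x\in Q$ and $x'\in\partial Q$. Then points of $Q$ near $x'$ are mapped into the image of a small ball around $x$. This contradicts injectivity on $Q$.

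(b) Fix $t_0$ and $x_0\in Q$, and let $A=\nabla\eta(t_0,x_0)$, which is invertible by (E2). For small $r$, for $t$ near $t_0$ and for large $k$ we have $|A^{-1}\nabla\eta_k(t)-I|\leq\frac12$ on $B_r(x_0)$. By the contraction principle, $\eta_k(t,B_r(x_0))$ then contains a ball around $\eta(t_0,x_0)$ that does not depend on $t$ or $k$. The same holds with $\eta$ in place of $\eta_k$.

This proves that $\eta(t_0,Q)\subset\Omega$ and the statements about $\cS$. Since $r$ can be arbitrarily small, it also proves the injectivity of $\eta(t_0)$ on $Q$ and the convergence of the inverses. Lower semicontinuity gives $E(\eta(t))\leq M$. Finally, every $y\in\Omega_{\eta(t)}$ lies in $\Omega_{\eta_k(t_k)}$ for large $k$, and $\eta(t,\partial Q)$ is null.
\end{proof}

For $\eta\in\cE$ let $V_\eta$ be the space of all Lipschitz maps $\zeta:\R^n\to\R^n$ with
\[
\zeta=0\text{ outside }\Omega,\qquad\zeta\circ\eta\in W^{2,q}(Q),\qquad\diver\zeta=0\text{ a.e.\ in }\Omega_\eta.
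\]
Its norm is $\norm[\eta]{\zeta}:=\Lip\zeta+\norm[W^{2,q}(Q)]{\zeta\circ\eta}$.

\begin{lemma}[Admissible fields]\label{lem:fields}
Let $\eta\in\cE_M$. With constants that depend only on $M$ we have:
\begin{enumerate}
\item[(a)] $\norm[\eta]{\zeta}\leq C\norm[W^{2,q}(\Omega)]{\zeta}$ for all $\zeta\in W^{2,q}_0(\Omega;\R^n)$.
\item[(b)] If $\psi\in W^{2,q}(Q;\R^n)$ vanishes on $\partial Q$, then the extension $\psi^\eta$ of $\psi\circ\eta^{-1}$ by zero lies in $V_\eta$, and $\norm[\eta]{\psi^\eta}\leq C\norm[W^{2,q}]{\psi}$.
\item[(c)] For $\zeta\in V_\eta$,
\[
\norm[W^{1,2}(\Omega)]{\zeta}^2+\norm[W^{1,2}(Q)]{\zeta\circ\eta}^2\leq C\big(R(\eta,\zeta\circ\eta)+\norm[\Omega_\eta]{\nabla^s\zeta}^2+\norm[Q]{\zeta\circ\eta}^2\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the chain rule, Morrey's embedding and a change of variables. In (b), preimages of points that approach $\partial(\eta(Q))$ accumulate only on $\partial Q$. So $\psi^\eta$ is continuous on $\R^n$. It vanishes outside the open set $\eta(Q)$ and has gradient at most $C\norm[\infty]{\nabla\psi}$ inside, hence it is Lipschitz. In (c), (R3) controls $\zeta\circ\eta$ and therefore $\norm[\eta(Q)]{\nabla\zeta}$. Korn's inequality in $W^{1,2}_0(\Omega)$ gives the rest, as in \cite{BKS}.
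\end{proof}

\begin{theorem}[Bogovski\u{\i} operator {\cite[Theorem 2.4]{BS}}]\label{thm:bog}
There is a linear operator $\bog$ on the functions of mean zero in $\Omega$ with $\diver\bog g=g$. It maps $C_c^\infty(\Omega)$ into $C_c^\infty(\Omega;\R^n)$, and it is bounded from $W^{k,r}_0(\Omega)$ to $W^{k+1,r}_0(\Omega;\R^n)$ for all $k\geq0$ and $1<r<\infty$.
\end{theorem}

If smooth functions $g$ are supported in one compact set, then so are the fields $\bog g$, in a possibly larger one. To see this, apply Baire's theorem to the closed subspaces $\{g:\supp\bog g\subset K_l\}$, where the compact sets $K_l$ exhaust $\Omega$.

\subsection{The iteration}

Fix $\eps\in(0,\frac12]$. If $E(\eta)<\infty$, let $r(\eta)$ be the supremum of all $r\in(0,\eps]$ such that
\[
\norm[W^{2,q}]{\eta'-\eta}<r\quad\Longrightarrow\quad E(\eta')<\infty\ \text{ and }\ \norm{DE(\eta')-DE(\eta)}\leq\eps.
\]
As $DE$ is continuous, $r(\cdot)$ is locally bounded away from zero on $\{E<\infty\}$.

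The state at time $t_j$ consists of a Lagrangian velocity $b_j\in L^2(\Omega;\R^n)$ and a bi-Lipschitz map $X_j$ of $\R^n$ onto itself. This map is the identity outside $\Omega$ and satisfies $\eta_j:=X_j\circ\eta_0\in\cE$. We put $\Omega_j:=\Omega_{\eta_j}=X_j(\Omega_0)$, and we let $\rho_j\,dy$ be the push-forward of $\rho_0\,dy$ under $X_j$. We start from $t_0=0$, $X_0=\mathrm{id}$ and $b_0=u_0$.

Given $\tau\in(0,1]$, let $f_j$ be the mean of $f$ over $(t_j,t_j+\tau)$. We minimize
\begin{equation}\label{eq:min}
\begin{aligned}
&\frac1{2\tau}\norm[0]{u\circ X_j-b_j}^2+\inner{DE(\eta_j)}{u\circ\eta_j}+R(\eta_j,u\circ\eta_j)\\
&\qquad+\nu\norm[\Omega_j]{\nabla^su}^2+\frac\eps2\norm[\eta_j]{u}^2-\inner[\Omega]{\rho_jf_j}{u}
\end{aligned}
\end{equation}
over $u\in V_{\eta_j}$. The functional is strictly convex and coercive. A minimizing sequence has a subsequence for which $u$ converges weakly-$*$ in $W^{1,\infty}$ and $u\circ\eta_j$ converges weakly in $W^{2,q}$. The constraints survive and all terms are lower semicontinuous. So there is a unique minimizer $u_j$. Put $b_{j+1}:=u_j\circ X_j$ and
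\[
L_j(\zeta):=\inner{DE(\eta_j)+D_2R(\eta_j,u_j\circ\eta_j)}{\zeta\circ\eta_j}+2\nu\inner[\Omega_j]{\nabla^su_j}{\nabla^s\zeta}-\inner[\Omega]{\rho_jf_j}{\zeta}.
\]
Varying in the directions $\pm\zeta$ and $\pm u_j$ yields
\begin{gather}
\Big|\frac1\tau(b_{j+1}-b_j,\zeta\circ X_j)_0+L_j(\zeta)\Big|\leq\eps\norm[\eta_j]{u_j}\norm[\eta_j]{\zeta}\quad\text{for all }\zeta\in V_{\eta_j},\label{eq:EL}\\
\frac1\tau(b_{j+1}-b_j,b_{j+1})_0+L_j(u_j)+\eps\norm[\eta_j]{u_j}^2=0.\label{eq:ELu}
\end{gather}
Let $A_j:=\norm{DE(\eta_j)}+C\norm[L^\infty((0,t_j+1)\times\Omega)]{f}$. From \eqref{eq:ELu} we get $\eps\norm[\eta_j]{u_j}^2\leq\frac1{4\tau}\norm[0]{b_j}^2+A_j\norm[\eta_j]{u_j}$, and hence
\begin{equation}\label{eq:step}
\tau\norm[\eta_j]{u_j}\leq\tfrac12\sqrt{\tau/\eps}\,\norm[0]{b_j}+\tau A_j/\eps.
\end{equation}
We may therefore define $\tau_j$ as the largest $\tau\in\{2^{-l}\eps^2:l=0,1,\dots\}$ whose minimizer satisfies
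\begin{equation}\label{eq:choice}
\tau\norm[\eta_j]{u_j}<r(\eta_j)\leq\eps.
\end{equation}
With this choice we set $t_{j+1}:=t_j+\tau_j$ and $X_{j+1}:=(\mathrm{id}+\tau_ju_j)\circ X_j$.

Since $\tau_j\Lip u_j<\frac12$, the map $\mathrm{id}+\tau_ju_j$ is bi-Lipschitz and maps $\Omega$ onto itself. Moreover $\eta_{j+1}=\eta_j+\tau_ju_j\circ\eta_j$ has finite energy by \eqref{eq:choice}. Thus $\eta_{j+1}\in\cE$, and the iteration continues.

\begin{lemma}[Discrete energy inequality]\label{lem:discrete}
Let $H_j:=E(\eta_j)+\frac12\norm[0]{b_j}^2$ and $d_j:=2R(\eta_j,u_j\circ\eta_j)+2\nu\norm[\Omega_j]{\nabla^su_j}^2$. Then
\begin{equation}\label{eq:disc}
H_{j+1}+\tfrac12\norm[0]{b_{j+1}-b_j}^2+\tau_j\big(d_j+\tfrac\eps2\norm[\eta_j]{u_j}^2\big)\leq H_j+\tau_j\inner[\Omega]{\rho_jf_j}{u_j}+\tfrac\eps2\tau_j.
\end{equation}
For every $T$,
\begin{equation}\label{eq:apriori}
\sup_{t_j\leq T}H_{j+1}+\sum_{t_j\leq T}\Big(\norm[0]{b_{j+1}-b_j}^2+\tau_jd_j+\eps\tau_j\norm[\eta_j]{u_j}^2\Big)\leq C_T.
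\end{equation}
The constant depends on the initial data only through an upper bound for $H_0$. Furthermore $t_j\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:choice} and the definition of $r(\eta_j)$,
\[
E(\eta_{j+1})-E(\eta_j)\leq\tau_j\inner{DE(\eta_j)}{u_j\circ\eta_j}+\eps\tau_j\norm[\eta_j]{u_j}.
\]
Combining this with \eqref{eq:ELu} and Young's inequality gives \eqref{eq:disc}. The total mass is at most $\rho_f|\Omega|+\rho_s|Q|$, so $|\inner[\Omega]{\rho_jf_j}{u_j}|\leq C\norm[0]{b_{j+1}}\leq CH_{j+1}^{1/2}$. We sum \eqref{eq:disc} over finitely many steps and absorb the largest $H_{j+1}^{1/2}$ on the left. This proves \eqref{eq:apriori}.

Suppose that the $t_j$ stay bounded. Then $\sum_j\tau_j\norm[\eta_j]{u_j}<\infty$ by \eqref{eq:apriori}. So $\eta_j$ converges in $W^{2,q}$, and its limit has finite energy. Hence $\inf_jr(\eta_j)>0$, while $A_j$ and $\norm[0]{b_j}$ are bounded. Now \eqref{eq:step} gives $\inf_j\tau_j>0$, a contradiction.
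\end{proof}

\subsection{Interpolation in time}

For $t\in[t_j,t_{j+1})$ we define
\begin{gather*}
X^\eps(t):=(\mathrm{id}+(t-t_j)u_j)\circ X_j,\qquad\eta^\eps(t):=X^\eps(t)\circ\eta_0,\\
u^\eps(t):=u_j,\qquad\rho^\eps(t):=\rho_j,\qquad\Omega^\eps(t):=\Omega_j.
\end{gather*}
A bar denotes evaluation at the preceding node, $\bar g(t):=g(t_j)$. Thus
\[
\partial_tX^\eps=u^\eps\circ\bar X^\eps=b_{j+1},\qquad\partial_t\eta^\eps=u^\eps\circ\bar\eta^\eps.
\]
For fixed $\eps$, the map $(t,y)\mapsto(t,X^\eps(t,y))$ is bi-Lipschitz on bounded time intervals.

\begin{lemma}[Uniform bounds]\label{lem:bounds}
For every $T$ there is $M$ such that, for small $\eps$ and all $t\leq T$, we have $\eta^\eps(t)\in\cE_M$ and
\[
\norm[W^{2,q}]{\eta^\eps-\bar\eta^\eps}+\norm[\infty]{X^\eps-\bar X^\eps}+\norm[L^\infty(\Omega_0)]{\det\nabla X^\eps-1}+\norm[L^\infty(\Omega)]{\rho^\eps-\rho_{\bar\eta^\eps}}\leq C\eps.
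\]
The densities of the push-forwards of $\rho_0\,dy$ under $X^\eps(t)$ lie between two positive constants. The functions $\partial_t\eta^\eps$ and $u^\eps$ are bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2})$, on $Q$ and on $\Omega$ respectively.
\end{lemma}

\begin{proof}
The energy bound and the first two estimates follow from \eqref{eq:choice} and \eqref{eq:apriori}. On $\Omega_j$ we have $\diver u_j=0$. Therefore $|\det(I+s\nabla u_j)-1|\leq C\tau_j^2(\Lip u_j)^2$ there, for $0\leq s\leq\tau_j$. Since $\tau_j\leq\eps^2$, \eqref{eq:apriori} gives $\sum_{t_j\leq T}\tau_j^2(\Lip u_j)^2\leq C\eps$. Multiplying the Jacobians of the single steps proves the third estimate.

In the solid, the transported density is exactly $(\rho_s/\det\nabla\eta^\eps)\circ(\eta^\eps)^{-1}$. This gives the claims on the densities. Finally $\int_\Omega\rho_j|u_j|^2\,dy=\norm[0]{b_{j+1}}^2$, and Lemma~\ref{lem:fields}(c) bounds the gradients.
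\end{proof}

\begin{lemma}[Approximate momentum balance]\label{lem:weak}
Let $\zeta$ be Lipschitz on $[0,\infty)\times\R^n$, with $\zeta(t)\in V_{\eta^\eps(t)}$ for all $t$ and $\zeta(t)=0$ for $t\geq T$. Then
\begin{multline}\label{eq:weak}
\Big|\int_0^\infty-\big(\partial_tX^\eps,\partial_t(\zeta\circ X^\eps)\big)_0+\inner{DE(\bar\eta^\eps)+D_2R(\bar\eta^\eps,\partial_t\eta^\eps)}{\bar\zeta\circ\bar\eta^\eps}\\
+2\nu\inner[\Omega^\eps(t)]{\nabla^su^\eps}{\nabla^s\bar\zeta}-\inner[\Omega]{\rho^\eps f}{\bar\zeta}\,dt-(u_0,\zeta(0))_0\Big|\leq C\sqrt\eps\,\sup_t\norm[\eta^\eps(t)]{\zeta(t)}.
\end{multline}
\end{lemma}

\begin{proof}
Use $\tau_j\zeta(t_j)$ in \eqref{eq:EL} and sum over $j$. With $Z_j:=\zeta(t_j)\circ X_j$ we have
\[
\sum_j(b_{j+1}-b_j,Z_j)_0=-(u_0,Z_0)_0-\sum_j(b_{j+1},Z_{j+1}-Z_j)_0.
\]
The last sum is the integral of $(\partial_tX^\eps,\partial_t(\zeta\circ X^\eps))_0$. For the error, \eqref{eq:apriori} gives $\eps\sum_{t_j\leq T}\tau_j\norm[\eta_j]{u_j}\leq C\sqrt\eps$.
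\end{proof}

In particular, let $\psi$ be Lipschitz in time with values in $W^{2,q}(Q;\R^n)$, and let it vanish on $\partial Q$ and for $t\geq T$. The field $\zeta=\psi^{\eta^\eps}=\psi^{\eta_0}\circ(X^\eps)^{-1}$ is admissible, and we obtain
\begin{multline}\label{eq:weaksolid}
\Big|\int_0^\infty-\rho_s\inner[Q]{\partial_t\eta^\eps}{\partial_t\psi}+\inner{DE(\bar\eta^\eps)+D_2R(\bar\eta^\eps,\partial_t\eta^\eps)}{\bar\psi}\\
-\rho_s\inner[Q]{f\circ\bar\eta^\eps}{\bar\psi}\,dt-\rho_s\inner[Q]{\eta_*}{\psi(0)}\Big|\leq C\sqrt\eps\,\sup_t\norm[W^{2,q}]{\psi(t)}.
\end{multline}

\section{Compactness in the presence of contact}\label{sec:comp}

By Lemma~\ref{lem:bounds}, the Arzel\`a-Ascoli theorem and a diagonal argument, there is a sequence $\eps\to0$ such that for every $T$
\begin{equation}\label{eq:conv}
\begin{aligned}
\eta^\eps,\bar\eta^\eps&\to\eta&&\text{in }C^1(\Qb),\text{ uniformly on }[0,T],\\
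\eta^\eps(t),\bar\eta^\eps(t)&\weakto\eta(t)&&\text{in }W^{2,q}(Q)\text{ for every }t,\\
\partial_t\eta^\eps&\weakto\partial_t\eta&&\text{in }L^2(0,T;W^{1,2}(Q)),\\
u^\eps&\weakto u&&\text{in }L^2(0,T;W^{1,2}_0(\Omega)).
\end{aligned}
\end{equation}
From now on $\Omega(t)$, $\rho$, $\cS$ and $\cN$ refer to this limit. Lemma~\ref{lem:geo} shows that $\eta(t)\in\cE$, that $\rho\in C([0,T];L^2(\Omega))$, and that
\begin{equation}\label{eq:rho}
\rho^\eps\to\rho,\quad\chi_{\Omega^\eps(t)}\to\chi_{\Omega(t)}\qquad\text{in }L^2(\Omega),\text{ uniformly on }[0,T].
\end{equation}
Hence $\diver u=0$ in $\Omega(t)$. For continuous $g$ we can pass to the limit in
\[
\int_0^T\!\!\int_{\bar\eta^\eps(t,Q)}u^\eps\cdot g\,dy\,dt=\int_0^T\!\!\int_Q\partial_t\eta^\eps\cdot(g\circ\bar\eta^\eps)\det\nabla\bar\eta^\eps\,dx\,dt,
\]
and this gives $u\circ\eta=\partial_t\eta$.

Since $\cS$ is open, a partition of unity in time provides a function $g_0\in C^\infty([0,\infty)\times\Omega)$ such that, for all $t$ and $T$,
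\begin{equation}\label{eq:g0}
\int_\Omega g_0(t)\,dy=1\quad\text{and}\quad\supp g_0\cap\{t\leq T\}\text{ is a compact subset of }\cS.
\end{equation}

\subsection{The velocities}

\begin{proposition}[Solid velocity]\label{prop:solid}
We have $\partial_t\eta^\eps\to\partial_t\eta$ in $L^2((0,T)\times Q)$ and in $L^2((0,T)\times\partial Q)$. Moreover $\partial_t\eta\in C_w([0,T];L^2(Q))$ and $\partial_t\eta(0)=\eta_*$.
\end{proposition}

\begin{proof}
Let $\beta^\eps$ be piecewise affine in time with $\beta^\eps(t_j)=b_j\circ\eta_0$. By \eqref{eq:apriori} it is bounded in $L^\infty(0,T;L^2(Q))$, and $\norm[(0,T)\times Q]{\beta^\eps-\partial_t\eta^\eps}\leq C\eps$. For $\psi\in C_c^\infty(Q;\R^n)$, use $\psi^{\eta_j}$ in \eqref{eq:EL}. This shows that $\inner[Q]{\beta^\eps}{\psi}$ is bounded in $W^{1,2}(0,T)$. It therefore converges uniformly, and the limit equals $\inner[Q]{\partial_t\eta}{\psi}$ a.e. Since $\beta^\eps(0)=\eta_*$, the last assertion follows.

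Choose $\psi_i\in C_c^\infty(Q;\R^n)$ dense in $L^2$. By Rellich's theorem, for every $\kappa>0$ there is $N$ with
\[
\norm[Q]{w}\leq\kappa\norm[W^{1,2}(Q)]{w}+N\sum_{i\leq N}|\inner[Q]{w}{\psi_i}|.
\]
Applying this to $w=\partial_t(\eta^\eps-\eta)$ gives strong convergence in $Q$. Convergence on the boundary follows from $\norm[\partial Q]{w}^2\leq C\norm[Q]{w}\norm[W^{1,2}(Q)]{w}$.
\end{proof}

Globally solenoidal fields are admissible in every configuration, so they control one part of $u^\eps$. The other part is determined by $\diver u^\eps$, which lives in the solid. This is why the next proof does not involve the geometry of contact.

\begin{proposition}[Global velocity]\label{prop:fluid}
We have $u^\eps\to u$ in $L^2((0,T)\times\Omega)$.
\end{proposition}

\begin{proof}
\emph{Solenoidal moments.} Let $\xi\in C_c^\infty(\Omega;\R^n)$ with $\diver\xi=0$, and put $Y_j:=(b_j,\xi\circ X_j)_0$. Then
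\[
Y_{j+1}-Y_j=(b_{j+1}-b_j,\xi\circ X_j)_0+(b_{j+1},\xi\circ X_{j+1}-\xi\circ X_j)_0.
\]
The last term is at most $\tau_j\Lip\xi\,\norm[0]{b_{j+1}}^2$ in modulus. By \eqref{eq:EL} and Lemma~\ref{lem:bounds}, the affine interpolant of the $Y_j$ is thus bounded in $W^{1,2}(0,T)$. It differs from $\inner[\Omega]{\rho^\eps u^\eps}{\xi}=Y_{j+1}+O(\tau_j)$ by $O(\eps)$. So the latter functions are precompact in $L^2(0,T)$. With \eqref{eq:conv} and \eqref{eq:rho} we conclude that
\begin{equation}\label{eq:mom1}
\inner[\Omega]{\rho(u^\eps-u)}{\xi}\to0\quad\text{in }L^2(0,T).
\end{equation}

\emph{Moments of the divergence.} For $g\in C_c^\infty(\Omega)$ we have
\[
\inner[\Omega]{\diver u^\eps}{g}=\int_Q(g\circ\bar\eta^\eps)\cof\nabla\bar\eta^\eps:\nabla\partial_t\eta^\eps\,dx,
\]
and the same formula holds for the limit. The coefficients converge uniformly to $B:=(g\circ\eta)\cof\nabla\eta$. Approximate $B$ in $C([0,T];L^2(Q))$ by smooth fields with compact support in $Q$, and integrate by parts. Proposition~\ref{prop:solid} then yields
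\begin{equation}\label{eq:mom2}
\inner[\Omega]{\diver(u^\eps-u)}{g}\to0\quad\text{in }L^2(0,T).
\end{equation}

\emph{Conclusion.} Choose $g_i\in C_c^\infty(\Omega)$ dense in $L^2(\Omega)$. Choose a sequence $\xi_i$ of solenoidal test fields that is $L^2$-dense among all such fields. We claim that for every $\kappa>0$ there is $N$ such that
\begin{equation}\label{eq:ehrling}
\norm[\Omega]{w}\leq\kappa\norm[\Omega]{\nabla w}+N\sum_{i\leq N}\big(|\inner[\Omega]{\rho(t)w}{\xi_i}|+|\inner[\Omega]{\diver w}{g_i}|\big)
\end{equation}
for all $t\in[0,T]$ and $w\in W^{1,2}_0(\Omega;\R^n)$.

If not, there are counterexamples $(t_N,w_N)$ with $\norm[\Omega]{w_N}=1$ and $\norm[\Omega]{\nabla w_N}\leq1/\kappa$. Along a subsequence, $t_N\to t$ and $w_N\to w$ weakly in $W^{1,2}_0$ and strongly in $L^2$. Then $\diver w=0$ and $\inner[\Omega]{\rho(t)w}{\xi_i}=0$ for all $i$. A solenoidal element of $W_0^{1,2}(\Omega;\R^n)$ lies in the $L^2$-closure of the $\xi_i$. Hence $\int_\Omega\rho(t)|w|^2\,dy=0$, which contradicts $\norm[\Omega]{w}=1$.

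Now apply \eqref{eq:ehrling} to $u^\eps-u$, use \eqref{eq:mom1} and \eqref{eq:mom2}, and let $\kappa\to0$.
\end{proof}

\subsection{The second gradient}

Minty's method requires a localization of $\eta^\eps-\eta$ as a test function. Up to the boundary, this is possible only if the forces exerted by the fluid are of lower order. We measure test functions by
\[
[\varphi]:=\sup_t\norm[W^{1,\infty}(Q)]{\varphi(t)}+\norm[(0,\infty)\times Q]{\partial_t\varphi}+\norm[(0,\infty)\times\partial Q]{\partial_t\varphi},
\]
which contains no second derivatives.

\begin{proposition}[Traction estimate]\label{prop:traction}
Every point $(t_0,x_0)\in((0,\infty)\times\Qb)\setminus\cN$ has a relatively open neighbourhood $U$ with the following property. For all small $\eps$,
\begin{equation}\label{eq:traction}
\Big|\int_0^\infty\inner{DE(\bar\eta^\eps)}{\bar\varphi}\,dt\Big|\leq C[\varphi]+C\sqrt\eps\,\sup_t\norm[W^{2,q}]{\varphi(t)}
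\end{equation}
for every $\varphi$ that is Lipschitz in time with values in $W^{2,q}(Q;\R^n)$ and compactly supported in $U$. If $x_0\in Q$, one can take $U=(0,T)\times Q$ with any $T>t_0$.
\end{proposition}

\begin{proof}
For $x_0\in Q$ the claim follows from \eqref{eq:weaksolid}. So let $x_0\in\partial Q$, and put $y_0:=\eta(t_0,x_0)\in\Omega$ and $A:=\nabla\eta(t_0,x_0)$.

Choose coordinates centred at $x_0$ in which $Q$ is locally the subgraph of an $L$-Lipschitz function $\omega:\R^{n-1}\to\R$ with $\omega(0)=0$. The cone $\{d=(d',d_n):d_n>L|d'|\}$ is open, so its image under $A$ contains a basis of $\R^n$. It therefore suffices to treat $\varphi=aw$, where $a$ is scalar and $w=Ad$ for a fixed $d$ in the cone.

\emph{A chart adapted to $w$.} The function $x_n-\omega(x')$ increases in the direction $d$ at a rate of at least $d_n-L|d'|>0$. Hence
\[
\Theta(z,s):=(z,\omega(z))+sd
\]
is a bi-Lipschitz map of $\R^{n-1}\times\R$ onto $\R^n$. Let $Z_r:=\{|z|<r,\ |s|<r\}$. For small $r$ and $(z,s)\in Z_r$, the point $\Theta(z,s)$ lies in $Q$ exactly if $s<0$, and in $\partial Q$ exactly if $s=0$. With $s^-:=\min(s,0)$ and $s^+:=\max(s,0)$ define
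\[
\Psi(t,z,s):=\eta^\eps(t,\Theta(z,s^-))+s^+w.
\]
Then $\Psi-A\Theta=(\eta^\eps(t)-A)(\Theta(z,s^-))$. The Lipschitz constant of this difference on $Z_r$ is at most $C\sup|\nabla\eta^\eps(t)-A|$, where the supremum is over $\Qb\cap\Theta(Z_r)$. By \eqref{eq:conv} we can fix $r$ and an open interval $J$ with $t_0\in J\Subset(0,\infty)$ such that $\Psi(t,\cdot)$ is bi-Lipschitz on $Z_r$, uniformly in $t\in J$ and in small $\eps$.

Since $(t_0,x_0)\notin\cN$, the compact set $\eta(t_0,\Qb\setminus\Theta(Z_r))\cup\partial\Omega$ does not contain $y_0$. After shrinking $J$, we find $\varrho<r$ and a ball $B\Subset\Omega$ around $y_0$ such that for $t\in J$ and small $\eps$
\begin{equation}\label{eq:separate}
\Psi(t,Z_\varrho)\subset B,\qquad\eta^\eps(t,\Qb\setminus\Theta(Z_r))\cap B=\emptyset.
\end{equation}
We take $U:=J\times(\Qb\cap\Theta(Z_{\varrho/2}))$.

\emph{Extension along $w$.} Let $\theta\in C^\infty(\R)$ equal $1$ on $(-\infty,\varrho/3]$ and $0$ on $[2\varrho/3,\infty)$. Put $h(t,z,s):=a(t,\Theta(z,s^-))$ and
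\[
\alpha:=(h\theta)\circ\Psi^{-1},\qquad g:=(h\theta')\circ\Psi^{-1}.
\]
Here the inverse is taken in space, $\theta$ is evaluated at $s$, and both functions are extended by zero. Both $h\theta$ and $h\theta'$ have compact support in $J\times Z_\varrho$. Hence $\alpha$ and $g$ are Lipschitz in $(t,y)$ for fixed $\eps$, and they are supported in $B$. The injectivity of $\Psi$ and \eqref{eq:separate} give $\alpha\circ\eta^\eps=a$ on all of $Q$.

The fluid does not meet the image of $\{s\leq0\}$. For $s>0$ we have $\partial_s\Psi=w$ and $\partial_sh=0$. Therefore
\[
\diver(\alpha w)=w\cdot\nabla\alpha=g\quad\text{a.e.\ in }\Omega_{\eta^\eps(t)}.
\]
By the chain rule, $(\partial_t\alpha)\circ\Psi=\theta\,\partial_th-(\nabla\alpha\circ\Psi)\cdot\partial_t\Psi$, and likewise for $g$. For $s>0$, the functions $\partial_th$ and $\partial_t\Psi$ are the traces of $\partial_ta$ and $\partial_t\eta^\eps$ on $\partial Q$. So $\norm[J\times Z_r]{\partial_th}\leq C[a]$, and $\norm[J\times Z_r]{\partial_t\Psi}\leq C$ by Lemma~\ref{lem:bounds}. We obtain
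\[
\sup_t\big(\Lip\alpha(t)+\Lip g(t)\big)+\norm[J\times\Omega]{\partial_t\alpha}+\norm[J\times\Omega]{\partial_tg}\leq C[a].
\]

\emph{Correction of the divergence.} With $g_0$ from \eqref{eq:g0} set
\[
\zeta':=\bog\Big(g-g_0\int_\Omega g\,dy\Big),\qquad\zeta:=\alpha w-\zeta'.
\]
Theorem~\ref{thm:bog} gives $\sup_t\norm[W^{2,q}(\Omega)]{\zeta'}+\norm[J\times\Omega]{\partial_t\zeta'}\leq C[a]$. For fixed $\eps$, the field $\zeta'$ is also Lipschitz in time with values in $W^{1,q}_0\subset L^\infty$. By Lemma~\ref{lem:geo}, $g_0(t)$ vanishes in $\Omega_{\eta^\eps(t)}$ for $t\in J$ and small $\eps$. So $\zeta$ is admissible in \eqref{eq:weak}, and
\[
\zeta\circ\eta^\eps=aw-\zeta'\circ\eta^\eps,\qquad\norm[W^{2,q}]{\zeta'\circ\eta^\eps}\leq C[a]
\]
by Lemma~\ref{lem:fields}(a). For the inertial term we use
\[
\norm[0]{\partial_t(\zeta\circ X^\eps)}\leq C\norm[\Omega]{\partial_t\zeta}+\Lip\zeta(t)\,\norm[0]{\partial_tX^\eps}.
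\]
The two viscous terms and the force term are bounded by $C\sup_t\Lip\zeta(t)$. Thus every term on the left of \eqref{eq:weak}, except $\int\inner{DE(\bar\eta^\eps)}{\bar aw}\,dt$, is at most $C[a]$. This proves \eqref{eq:traction}.
\end{proof}

\begin{proposition}[Strong convergence away from contact]\label{prop:minty}
Every point of $((0,\infty)\times\Qb)\setminus\cN$ has a relative neighbourhood on which $\nabla^2\bar\eta^\eps\to\nabla^2\eta$ in $L^q$.
\end{proposition}

\begin{proof}
Take $U$ from Proposition~\ref{prop:traction}. Let $\chi\geq0$ be smooth, compactly supported in $U$ and equal to $1$ near the given point. Let $\eta_\ell$ be the mollification of $\eta$ in time at scale $\ell$, and use $\varphi=\chi(\eta^\eps-\eta_\ell)$ in \eqref{eq:traction}. By \eqref{eq:conv} and Proposition~\ref{prop:solid},
\[
\lim_{\eps\to0}[\varphi]=[\chi(\eta-\eta_\ell)],
\]
and this tends to zero with $\ell$.

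For fixed $\ell$, the difference $\bar\varphi-\chi(\bar\eta^\eps-\eta_\ell)$ tends to zero in $W^{2,q}$, uniformly in time. Also $\chi(\eta_\ell-\eta)\to0$ in $L^1(0,\infty;W^{2,q})$. Since $DE(\bar\eta^\eps)$ is bounded, letting first $\eps\to0$ and then $\ell\to0$ gives
\begin{equation}\label{eq:minty}
\int_0^\infty\inner{DE(\bar\eta^\eps)}{\chi(\bar\eta^\eps-\eta)}\,dt\to0.
\end{equation}

The rest is the classical monotonicity argument. Write $F^\eps,G^\eps$ and $F,G$ for the first and second gradients of $\bar\eta^\eps$ and $\eta$. In \eqref{eq:minty} only the term containing $\chi(G^\eps-G)$ survives, because $\bar\eta^\eps\to\eta$ in $C^1$. Moreover $\partial_Ge(x,F^\eps,G)$ converges strongly in $L^{q/(q-1)}$, and $G^\eps\weakto G$ in $L^q$. Hence $\iint\chi m^\eps\,dx\,dt\to0$, where
\[
m^\eps:=\big(\partial_Ge(x,F^\eps,G^\eps)-\partial_Ge(x,F^\eps,G)\big)\cdot(G^\eps-G)\geq0.
\]
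Convexity, (E1) and Young's inequality give $m^\eps\geq c|G^\eps|^q-C(1+|G|^q)$. So $|G^\eps|^q$ is uniformly integrable on $\{\chi=1\}$.

Along any subsequence with $m^\eps\to0$ a.e.\ on this set, $G^\eps$ is bounded at almost every point. By strict convexity its only accumulation point is $G$. Vitali's theorem completes the proof.
\end{proof}

Since $\cN\subset[0,\infty)\times\partial Q$, we may pass to a subsequence with $\nabla^2\bar\eta^\eps\to\nabla^2\eta$ a.e.\ in $(0,\infty)\times Q$.

\section{The global problem}\label{sec:limit}

\subsection{Proof of Theorem \ref{thm:main}}

Condition (i) of Definition~\ref{def:sol} was established in Section~\ref{sec:comp}.

\subsubsection*{Step 1: The stress at contact}

Let $e^\eps,\K^\eps$ be the values of the energy density and the Kirchhoff stress along $\bar\eta^\eps$, and let $e,\K$ be their values along $\eta$. They are bounded in $L^\infty(0,T;L^1(Q))$, and $e^\eps\to e$, $\K^\eps\to\K$ a.e. For a further subsequence and every $T$,
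\[
e^\eps-e\overset*\weakto\mu,\qquad\K^\eps-\K\overset*\weakto\sigma\qquad\text{in }L^\infty_{w*}(0,T;\mathcal M(\Qb)).
\]

We use the following observation. Suppose that $Y^\eps\to Y$ a.e.\ and $|Y^\eps|\leq\kappa e^\eps+C$. Then
\[
\big(|Y^\eps-Y|-\kappa(e^\eps-e)\big)^+\leq\kappa e+C+|Y|,
\]
so the left side tends to zero in $L^1$ by dominated convergence. Hence $|\upsilon|\leq\kappa\mu$ for every weak-$*$ limit $\upsilon$ of $Y^\eps-Y$.

The choice $Y^\eps=0$ gives $\mu\geq0$. By (E1) we may choose $Y^\eps=\K^\eps$, which gives $|\sigma|\leq C_T\mu$ on $(0,T)$. Here $C_T$ depends on the initial data only through a bound for $H_0$. Under (E3) we may choose $Y^\eps=\dev\K^\eps$ with any $\kappa>0$, and then $\dev\sigma=0$.

By Proposition~\ref{prop:minty}, $\mu(t)$ and $\sigma(t)$ are concentrated on $N_{\eta(t)}$ for a.e.\ $t$. We define $\lambda(t):=\mu(t)(\Qb)$, and we let $\Sigma(t)$ be the restriction to $\Omega$ of the push-forward of $\dev\sigma(t)$ under $\eta(t)$. Then $\Sigma(t)$ is trace-free and concentrated on $\Gamma_{\eta(t)}$. It satisfies $|\Sigma(t)|(\Omega)\leq C_T\lambda(t)$, and it vanishes under (E3).

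\subsubsection*{Step 2: The coupled equation}

We claim that for $\xi\in C_c^\infty([0,\infty)\times\Omega;\R^n)$
\begin{equation}\label{eq:solenoidal}
\supp\diver\xi\subset\cS\quad\Longrightarrow\quad\Lambda(\xi)=0.
\end{equation}
By Lemma~\ref{lem:geo}, such a $\xi$ is admissible in \eqref{eq:weak} for small $\eps$. The right side of \eqref{eq:weak} is then $O(\sqrt\eps)$.

Replacing $X^\eps$ by $\bar X^\eps$ in the arguments of $\partial_t\xi$ and $\nabla\xi$ gives
\[
\big(\partial_tX^\eps,\partial_t(\xi\circ X^\eps)\big)_0=\inner[\Omega]{\rho^\eps u^\eps}{\partial_t\xi+[\nabla\xi]u^\eps}+O(\eps).
\]
The time integral of this converges by Proposition~\ref{prop:fluid} and \eqref{eq:rho}. The fluid viscosity and the force term converge by \eqref{eq:conv} and \eqref{eq:rho}. For the solid viscosity we use symmetry,
\[
\inner{D_2R(\bar\eta^\eps,\partial_t\eta^\eps)}{\bar\xi\circ\bar\eta^\eps}=\inner{D_2R(\bar\eta^\eps,\bar\xi\circ\bar\eta^\eps)}{\partial_t\eta^\eps}.
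\]
The first factor on the right converges strongly in $L^2(0,T;(W^{1,2})')$ by (R1), (R2) and dominated convergence.

For the elastic term we use \eqref{eq:kirchhoff}. The hyperstress $\partial_Ge$ is bounded in $L^{q/(q-1)}$ and converges a.e., hence weakly. The derivatives of $\bar\xi$, composed with $\bar\eta^\eps$, converge uniformly. Therefore
\[
\int_0^\infty\inner{DE(\bar\eta^\eps)}{\bar\xi\circ\bar\eta^\eps}\,dt\to\int_0^\infty\Big(\inner{DE(\eta)}{\xi\circ\eta}+\int_{\partial Q}(\nabla\xi\circ\eta):d\sigma(t)\Big)dt.
\]
For $x\in\partial Q$ we have $(t,\eta(t,x))\notin\cS$ by Lemma~\ref{lem:geo}(a), so $\diver\xi$ vanishes at this point. The trace of $\sigma$ thus does not contribute, and the last integral equals $\int_\Omega\nabla\xi:d\Sigma(t)$. This proves \eqref{eq:solenoidal}.

\subsubsection*{Step 3: Test functions in the solid}

Let $\psi$ be as in Definition~\ref{def:sol}(iii). We pass to the limit in \eqref{eq:weaksolid}, where $\bar\psi$ may be replaced by $\psi$. The inertial and viscous terms converge as above. The force term converges by Lemma~\ref{lem:geo}, after a change to Eulerian variables.

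In the elastic term, $\partial_Ge$ converges weakly in $L^{q/(q-1)}$. For each $s>0$, Proposition~\ref{prop:minty} shows that $\partial_Fe$ converges in $L^1$ on the compact set $\supp\psi\cap\{t\geq s\}$. The times $t<s$ contribute $O(s)$, uniformly in $\eps$. So (iii) holds.

\subsubsection*{Step 4: The energy inequality}

We sum \eqref{eq:disc} and use $|E(\eta_{j+1})-E(\eta_j)|\leq C\eps$. For $t\leq T$ this gives
\begin{multline*}
E(\bar\eta^\eps(t))+\frac12\int_\Omega\rho^\eps|u^\eps|^2\,dy+\int_0^t2R(\bar\eta^\eps,\partial_t\eta^\eps)+2\nu\norm[\Omega^\eps(s)]{\nabla^su^\eps}^2\,ds\\
\leq H_0+\int_0^t\inner[\Omega]{\rho^\eps f}{u^\eps}\,ds+C\eps.
\end{multline*}
Multiply by a non-negative continuous function of $t$ and integrate. The first two terms converge to the corresponding integral of $H+\lambda$, and the work of $f$ converges. The dissipation of the fluid is lower semicontinuous by \eqref{eq:rho}. For the solid, lower semicontinuity follows from (R2) and
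\[
R(\bar\eta^\eps,\partial_t\eta^\eps)\geq\inner{D_2R(\bar\eta^\eps,\partial_t\eta)}{\partial_t\eta^\eps}-R(\bar\eta^\eps,\partial_t\eta).
\]
We obtain \eqref{eq:energy}.

\subsubsection*{Step 5: Making the defect small}

Here we adapt the idea of \cite[Theorem 7.1]{FLY}. It applies because our construction accepts initial data with contact.

Steps 1--4 can be started at any time from any state in $\cE\times L^2(\Omega;\R^n)$. Call the outcome a \emph{piece}. Call a later time $s$ \emph{regular} for the piece if $s$ is a Lebesgue point of $t\mapsto\rho u\in L^2(\Omega)$, if $u(s)\circ\eta(s)=\partial_t\eta(s)$, and if the energy inequality holds at $s$. Almost every time is regular.

Stop a piece at a regular time $s$ and start a new one from $(\eta(s),u(s))$. The concatenation again satisfies (i), (iii), \eqref{eq:solenoidal} and \eqref{eq:energy}. Indeed, cutting off a test function just before $s$ produces the term $\inner[\Omega]{\rho(s)u(s)}{\xi(s)}$, which cancels the initial term of the new piece. The same happens in (iii), and the energy inequalities add up.

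By \eqref{eq:energy} and Gronwall's lemma, $H$ is bounded at regular times up to $T$, independently of the restarts. By Step 1 there is therefore a non-decreasing function $C(t)$ such that $|\Sigma(t)|(\Omega)\leq C(t)\lambda(t)$ for all concatenations. Choose a positive non-increasing function $\vartheta$ with $\int_0^\infty C(t)\vartheta(t)\,dt\leq\delta/2$.

Begin with a piece at $s_0=0$. Given the piece that starts at $s_i$, let $I_i$ be the set of its regular times with $\lambda(t)>\vartheta(t)$. If $I_i$ is null, keep this piece forever. Otherwise restart at a time $s_{i+1}\in I_i$ that is so close to the essential infimum of $I_i$ that
\[
\int_{I_i\cap(s_i,s_{i+1})}|\Sigma(t)|(\Omega)\,dt\leq2^{-i-2}\delta.
\]
Each restart before time $T$ discards a defect $\lambda(s_{i+1})>\vartheta(T)$. When we add the energy inequalities, the sum of these defects is bounded by $H_0$ plus the work of $f$. So there are only finitely many restarts before $T$. The concatenation is thus defined on $[0,\infty)$, and
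\[
\int_0^\infty|\Sigma(t)|(\Omega)\,dt\leq\int_0^\infty C(t)\vartheta(t)\,dt+\sum_{i\geq0}2^{-i-2}\delta\leq\delta.
\]

\subsubsection*{Step 6: The pressure}

Choose $g_0$ as in \eqref{eq:g0} for the final deformation. For $g\in C_c^\infty([0,\infty)\times\Omega)$ define
\[
p(g):=\Lambda\Big(\bog\Big(g-g_0\int_\Omega g\,dy\Big)\Big).
\]
If $\supp g\subset\cS$, then $p(g)=0$ by \eqref{eq:solenoidal}. For an arbitrary test field $\xi$, the difference $\xi-\bog\diver\xi$ is solenoidal. Hence $\Lambda(\xi)=p(\diver\xi)$, again by \eqref{eq:solenoidal}.

If $\xi$ vanishes for $t\geq T$, the bounds in (i) and Lemma~\ref{lem:fields}(a) give
\[
|\Lambda(\xi)|\leq C_T\big(\norm[L^2(0,T;W^{2,q})]{\xi}+\norm[L^1(0,T;L^2)]{\partial_t\xi}\big).
\]
By Theorem~\ref{thm:bog}, for $g$ vanishing for $t\geq T$,
\begin{equation}\label{eq:press}
|p(g)|\leq C_T\big(\norm[L^2(0,T;W^{1,q}(\Omega))]{g}+\norm[L^1(0,T;L^2(\Omega))]{\partial_tg}\big).
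\end{equation}
This establishes (ii) and completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{The example energies and dissipation}\label{sub:ex}

\begin{proposition}
The dissipation \eqref{eq:R} satisfies (R1)--(R3). The energies $E_1$ and $E_2$ satisfy (E1) and (E2), and $E_2$ also satisfies (E3).
\end{proposition}

\begin{proof}
Condition (E1) is immediate for both energies. Also $\eta$ is always bounded, since $\eta(Q)\subset\Omega$.

A bound on $E_1$ controls $\nabla\eta$ in $L^4$ and $\nabla^2\eta$ in $L^q$, hence $\eta$ in $W^{2,q}$. The determinant is then H\"older continuous with exponent $\alpha=1-n/q$. If its minimum $m$ is small, integration over a ball of radius $m^{1/\alpha}$ gives $\int_Q(\det\nabla\eta)^{-a}dx\geq cm^{n/\alpha-a}$. Since $a>n/\alpha$, this bounds $m$ from below. This is the argument of \cite{HK}.

For $E_2$ put $F=\nabla\eta$ and $K=F^{-1}\nabla^2\eta$. Then
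\[
\big|\nabla\log|F|\big|+|\nabla\log\det F|\leq C|K|.
\]
By Morrey's inequality, both logarithms have bounded oscillation on each component of $Q$. The bound on $\int_QW(F)\,dx$ provides a point in each component with $|F|\leq C$ and $\det F\geq c$. Such bounds therefore hold everywhere, and $\nabla^2\eta=FK$ is bounded in $L^q$. Moreover $F^{-1}G$ does not change under $(F,G)\mapsto((I+sA)F,(I+sA)G)$. So $\K=W'(F)F^T$ does not depend on $G$, which gives (E3).

Conditions (R1) and (R2) follow from the compact embedding $W^{2,q}\subset C^1$. Condition (R3) is a Korn inequality with variable coefficients, compare \cite{Pom}. On $\cE_M$ the gradients are equicontinuous and take values in a compact subset of $GL^+(n)$. Take a partition of unity $(\chi_i)$ so fine that $\nabla\eta$ is close to a constant matrix $A_i$ on $\supp\chi_i$. Apply Korn's inequality on $Q$ to $A_i^T\chi_ib$, absorb the error coming from $\nabla\eta-A_i$, and sum over $i$.
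\end{proof}

\subsection{Remarks}

\begin{remark}[The abstract hypotheses of \cite{BKS}]\label{rem:S6}
In \cite{BKS} the energy is an abstract functional. Conditions S1--S5 there provide a lower bound, (E2), weak lower semicontinuity, and a continuous derivative that is bounded on sublevel sets. As in our setting, we understand $E$ to be $C^1$ on the open set where it is finite. For a quadratic form $R$, conditions R1--R4 there imply (R1)--(R3). Condition S6 concerns sequences $\eta_k\weakto\eta$ and the numbers
\[
h_k(\psi):=\inner{DE(\eta_k)-DE(\eta)}{\psi(\eta_k-\eta)},\qquad\psi\in C_c^\infty(Q;[0,1]).
\]
It requires that $\liminf_kh_k(\psi)\geq0$, and that $\eta_k\to\eta$ in $W^{2,q}(Q)$ if all $h_k(\psi)$ tend to zero.

\emph{Under these hypotheses, and if $E(\eta_0)<\infty$, Theorem~\ref{thm:main} holds with $\Sigma=0$.} Indeed, the integral form of $E$ is not used before \eqref{eq:minty}, and \eqref{eq:minty} holds for $\chi=\theta(t)\psi(x)$ with $0\leq\theta\in C_c^\infty(0,\infty)$. Let $h^\eps(\psi)(t)$ be the above quantity for $\bar\eta^\eps(t)\weakto\eta(t)$. It is locally bounded, its lower limit is non-negative, and its integrals against all such $\theta$ tend to zero. So it tends to zero in $L^1_{\rm loc}$. Along a subsequence it tends to zero for a.e.\ $t$, first for a countable $C^2$-dense family of $\psi$ and then for all $\psi$. By S6, $\bar\eta^\eps(t)\to\eta(t)$ in $W^{2,q}(Q)$ for a.e.\ $t$. The elastic terms in Steps 2--4 then converge without defect.

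We have not assumed S6 because, read literally, it fails for $E_1$ and $E_2$. Take $0\neq\phi\in C_c^\infty(B_1;\R^n)$ and balls $B_{1/k}(x_k)\subset Q$ that approach $\partial Q$, and put
\[
\eta_k=\eta+k^{n/q-2}\phi(k(x-x_k)).
\]
The energies are bounded and each $h_k(\psi)$ vanishes for large $k$, but $\eta_k$ does not converge strongly. Proposition~\ref{prop:minty} excludes this kind of concentration along the approximation, except at the contact set.
\end{remark}

\begin{remark}[On the contact stress]
If $e$ is frame-indifferent, then $\K$ is symmetric, and so is $\Sigma$. In that case $\Sigma$ does not act on test functions with $\dev\nabla^s\xi=0$ on the self-contact set, in particular on those that are rigid motions there. By Theorem~\ref{thm:main}(a), it also vanishes if the usual energy inequality, that is \eqref{eq:energy} without $\lambda$, is an equality.
\end{remark}

\end{document}
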